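# A short proof of the Szegő theorem for weighted Chebyshev and residual polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiansen, Simon and Zinchenko proved that on a Parreau–Widom subset of the real line, the Widom factors of an upper semicontinuous weight are bounded, and are bounded away from zero exactly when the weight satisfies Szegő's condition. We give a short proof, with the same constants and for every real normalization point. A convexity argument shows that suitable perturbations of the extremal polynomial have at most one zero in each gap. We then average their logarithms against the arcsine law. The same average proves a conjecture of Alpan and Zinchenko on the asymptotic lower bound.

## 1. Results and previous work

Let $E\subset\mathbb R$ be compact, with logarithmic capacity $C>0$ and equilibrium measure $\rho$. Let $g(z,\zeta)$ be the Green function of $\overline{\mathbb C}\setminus E$. Fix $x_*\in(\mathbb R\cup\{\infty\})\setminus E$ and let $\omega$ be harmonic measure at $x_*$, so that $\omega=\rho$ when $x_*=\infty$. For a bounded Borel function $f$ on $E$, write
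$$
\|f\|=\sup_E|f|,\qquad M(f)=\exp\int\log|f|\,d\omega\in[0,\infty).
$$

A *weight* is a bounded Borel function $w:E\to[0,\infty)$ that is positive at infinitely many points. Boundedness is automatic if $w$ is upper semicontinuous. The *Szegő factor* of $w$ is $S=M(w)$.

Let $\mathcal P_n$ be the space of real polynomials of degree at most $n$. Define a functional $\ell$ on $\mathcal P_n$ and a number $\kappa$ as follows.

- If $x_*=\infty$, then $\ell(Q)$ is the coefficient of $x^n$ in $Q$, and $\kappa=C$.
- If $x_*$ is finite, then $\ell(Q)=Q(x_*)$, and $\kappa=e^{-g(x_*,\infty)}$.

For $n\ge1$, the extremal norms and the *Widom factors* are
$$
t_n=\min\{\|wQ\|:Q\in\mathcal P_n,\ \ell(Q)=1\},\qquad W_n=t_n/\kappa^n .
$$
The minimum is attained and positive because $Q\mapsto\|wQ\|$ is a norm on $\mathcal P_n$. Allowing complex coefficients does not change it, since one can take real parts.

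For regular $E$, let $PW$ be the sum of the values of $g(\cdot,x_*)$ at its critical points. The set $E$ is a *Parreau–Widom set* if $PW<\infty$. This property does not depend on $x_*$ [8, Ch. V].

**Theorem 1** (Christiansen–Simon–Zinchenko [6, Theorems 1.1, 3.2, 3.3]). *Let $E$ be a regular Parreau–Widom set and $w$ an upper semicontinuous weight. Then*
$$
W_n\ge S\quad(n\ge1),\qquad \limsup_{n\to\infty}W_n\le 2Se^{PW}. \tag{1}
$$
*Consequently $\sup_nW_n<\infty$, and*
$$
\inf_nW_n>0\iff\int\log w\,d\rho>-\infty .
$$

### Previous work

The bound $W_n\ge S$ is standard [9, 11], and the difficulty lies in the upper bound. For $x_*=\infty$ and finitely many intervals it is due to Widom [13]. For $w=1$ on Parreau–Widom sets it was proved in [4, 5]. The analogous theorem for orthogonal polynomials is in [3].

The only proof of Theorem 1 that I know is the one in [6], which builds on [4, 5, 7]. It first treats weights $1/|P|$, with $P$ a polynomial and $T$ the extremal polynomial, using:

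1. an alternation theorem;
2. the band structure of $E_n=(T/P)^{-1}([-t_n,t_n])$;
3. a representation of $T/P$ by complex Green functions of $E_n$;
4. an identity for the harmonic measures of the bands;
5. a comparison of the Green functions of $E$ and $E_n$.

Common zeros of $T$ and $P$, and a possible drop in degree, are handled separately. General weights follow by approximation. The later extensions to irregular sets use the same band structure [14] or take the estimate of [6] as an input [2].

### What is new

The main contribution is the proof of Theorem 1 in Section 3. It uses none of the five ingredients above, and needs no case analysis for common zeros or degrees. They are replaced by one convex combination (Lemma 3) and one application of Fubini's theorem (Proposition 4). The final approximation step is essentially that of [6].

The same computation also gives a new result.

**Theorem 2.** *For every compact $E\subset\mathbb R$ of positive capacity, every $x_*$, and every weight $w$,*
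$$
\liminf_{n\to\infty}W_n\ge 2S .
$$

For $x_*=\infty$ this is Conjecture 1.1 of Alpan and Zinchenko [1], who proved it with $\sqrt2$ in place of $2$. The case of continuous weights is stated as an open problem in [6]. The constant $2$ was known for $w=1$ [12], for several special classes of weights [1, 13], and for almost everywhere continuous weights that dominate the modulus of a nonzero polynomial [6, Theorem 3.1]. I know of no earlier proof of the general statement.

Section 5 recovers the fixed-degree bounds of [6] as well. No result about extremal polynomials is quoted in any of the proofs.

## 2. Standard facts

We use only textbook potential theory [10, Chapters 3–4]. Green functions and harmonic measures are Möbius invariant, and $g$ is symmetric. By Harnack's inequality, $c^{-1}\rho\le\omega\le c\rho$ for some $c\geq1$. We also need two formulas.

**The potential of $\rho$.** The function
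$$
G(z)=\int\log|z-x|\,d\rho(x)-\log C
$$
is nonnegative on $\mathbb C$ by Frostman's theorem, and equals $g(z,\infty)$ off $E$. For $Q(x)=b\prod_{j=1}^n(x-z_j)$ with $b\ne0$, the definition of $G$ gives
$$
\int\log|Q|\,d\rho=\log|b|+n\log C+\sum_{j=1}^nG(z_j). \tag{2}
$$

A *gap* is a bounded component of $\mathbb R\setminus E$. If $E$ is regular, then $G$ is continuous and vanishes on $E$. It is strictly concave on each gap, and its critical points are exactly its maximum points in the gaps. So for $x_*=\infty$,
$$
PW=\sum_{\text{gaps }I}\max_I G. \tag{3}
$$

**The arcsine average.** Let $d\sigma(y)=dy/(\pi\sqrt{1-y^2})$ on $(-1,1)$. For real $u,v$,
$$
\int\log|u-yv|\,d\sigma(y)=
\begin{cases}
\log\dfrac{|v|}{2}, & |u|\le|v|,\\[2mm]
\log\dfrac{|u|+\sqrt{u^2-v^2}}{2}, & |u|\ge|v|.
\end{cases} \tag{4}
$$
For $v=0$ this is trivial. Otherwise it is Jensen's formula for $v\zeta^2-2u\zeta+v$, whose modulus at $\zeta=e^{i\theta}$ is $2|u-v\cos\theta|$. The right side of (4) is nondecreasing in $|u|$, and is always at least $\log(|v|/2)$.

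We abbreviate
$$
\varphi(a)=1+\sqrt{1-a^2}\in[1,2]\qquad(-1\le a\le1).
$$

## 3. Proof of Theorem 1

In Steps 1 and 2 we take $x_*=\infty$ and let $w$ be any weight. Fix $n$, write $t=t_n$, and let $T$ be a real monic polynomial of degree $n$ with $\|wT\|=t$.

### Step 1. At most one zero in each gap

**Lemma 3.** *Let $h\in\mathcal P_n$ and $\|wh\|<t$. Then every zero of $T-h$ lies in $E$ or in a gap, and each gap contains at most one zero, counted with multiplicity.*

*Proof.* Note that $T-h\not\equiv0$. If the conclusion fails, then $T-h=qR$ with real polynomials $q,R$, where $q$ is nonconstant and positive on $E$. Indeed, take

- $q=(x-z)(x-\bar z)$ for a nonreal zero $z$;
- $q=\pm(x-z)$ for a real zero $z$ outside the convex hull of $E$;
- $q=(x-z)(x-z')$ for two zeros $z,z'$ in one gap.

Rescale $q$ and $R$ so that $q\ge1$ on $E$. Since $\deg R<n$, the polynomial $T-R$ is monic of degree $n$. On $E$ it is the convex combination
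$$
T-R=\Bigl(1-\frac1q\Bigr)T+\frac1q\,h .
$$
Hence $\|w(T-R)\|\le t-(t-\|wh\|)/\|q\|<t$, contradicting the definition of $t$. ∎

### Step 2. Averaging

**Proposition 4.** *Let $p\in\mathcal P_n$ with $\|wp\|\le1$, and put $a=t_n\ell(p)$. Then $|a|\le1$. If $E$ is a regular Parreau–Widom set, then*
$$
W_n\,M(p)\le\varphi(a)\,e^{PW}\le 2e^{PW}. \tag{5}
$$

*Proof.* By the definition of $t$, we have $|a|=t|\ell(p)|\le\|wp\|\le1$. So for $-1<y<1$, the polynomial $T-ytp$ has degree $n$ and leading coefficient $1-ya>0$. Lemma 3 applies with $h=ytp$. Since $G=0$ on $E$, (2) and (3) give
$$
\int\log|T-ytp|\,d\rho\le\log(1-ya)+n\log C+PW. \tag{6}
$$
Integrate against $d\sigma(y)$. The function $\log|T(x)-ytp(x)|$ is bounded above on $E\times(-1,1)$, so the integrals may be interchanged. Applying (4) on both sides, we get
$$
\int\log\frac{t|p|}{2}\,d\rho\le\log\frac{\varphi(a)}2+n\log C+PW .
$$
This is (5). ∎

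We also record that, for any $E$ of positive capacity, (2) and $G\ge0$ give
$$
M(Q)\ge|\ell(Q)|\,\kappa^n\qquad(Q\in\mathcal P_n). \tag{7}
$$

### Step 3. Finite normalization points

This step is not needed for $x_*=\infty$. Let $x_*$ be finite and fix $n$. Put $s=1/(x-x_*)$, let $\tilde E\subset\mathbb R\setminus\{0\}$ be the image of $E$, and set
$$
\tilde Q(s)=s^nQ(x),\qquad \tilde w(s)=|s|^{-n}w(x).
$$
Quantities with a tilde refer to the problem for $\tilde E$ and $\tilde w$, normalized at $\infty$.

The map $Q\mapsto\tilde Q$ is a linear bijection of $\mathcal P_n$. The coefficient of $s^n$ in $\tilde Q$ is $Q(x_*)$, and $\tilde w|\tilde Q|=w|Q|$ at corresponding points. Thus $t_n$ and $a$ are unchanged.

By Möbius invariance, $\omega$ becomes the equilibrium measure of $\tilde E$, and $g(x,x_*)=\tilde G(s)$. So regularity and $PW$ are unchanged too. Since $\tilde G(0)=g(\infty,x_*)=-\log\kappa$, we have $\tilde M(s)=\tilde C/\kappa$. With $\lambda=(\tilde C/\kappa)^n$, it follows that
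$$
\tilde M(\tilde Q)=\lambda M(Q),\qquad \tilde W_n=W_n/\lambda,\qquad \tilde S=S/\lambda. \tag{8}
$$
Therefore Proposition 4 and inequality (7) hold for every $x_*$.

### Step 4. Conclusion

Let $x_*$ be arbitrary, and let $T$ attain the minimum $t_n$. By (7),
$$
t_n\ge M(wT)=S\,M(T)\ge S\kappa^n,
$$
so $W_n\ge S$.

Since $w$ is upper semicontinuous, the positive continuous functions
$$
v_k(x)=\frac1k+\sup_{u\in E}\bigl(w(u)-k|x-u|\bigr),\qquad k\ge2,
$$
decrease pointwise to $w$ on $E$. By monotone convergence, $M(v_k)\to S$, also when $S=0$. By Weierstrass's theorem there are real polynomials $p_k$ with
$$
\frac{1-1/k}{v_k}\le p_k\le\frac1{v_k}\quad\text{on }E. \tag{9}
$$
Then $\|wp_k\|\le1$, and (5) gives
$$
W_n\le \frac{2e^{PW}M(v_k)}{1-1/k}\qquad(n\ge\deg p_k).
$$
Letting $n\to\infty$ and then $k\to\infty$ proves (1).

By (1), the sequence $W_n$ is bounded. It is bounded away from zero if $S>0$, and tends to zero if $S=0$. Finally, $w$ is bounded and $\omega$ is comparable to $\rho$, so $S>0$ is equivalent to $\int\log w\,d\rho>-\infty$. This proves Theorem 1. ∎

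## 4. Proof of Theorem 2

We now estimate the same average in the other direction. Neither regularity nor Lemma 3 is needed.

**Proposition 5.** *Let $E$ have positive capacity and let $w$ be any weight. Let $p\in\mathcal P_n$ with $\|wp\|\le1$, and put $a=t_n\ell(p)$. Then*
$$
W_n\,M\bigl(\varphi(wp)\bigr)\ge\varphi(a)\,S. \tag{10}
$$

*Proof.* The change of variables in Step 3 preserves $a$, $|wp|$ and, by (8), the ratio $S/W_n$. So we may take $x_*=\infty$. We may also assume $S>0$, so that $w>0$ $\rho$-almost everywhere.

Let $T$ and $t$ be as in Step 2. By (7), for $-1<y<1$,
$$
\log(1-ya)+n\log C\le\int\log|T-ytp|\,d\rho. \tag{11}
$$
At a point where $w>0$, both $|T|$ and $|tp|$ are at most $t/w$. Since (4) is nondecreasing in $|u|$, at such a point
$$
\int\log|T-ytp|\,d\sigma(y)\le\int\log\Bigl|\frac tw-ytp\Bigr|\,d\sigma(y)=\log\frac{t\,\varphi(wp)}{2w}.
$$
Integrate (11) against $d\sigma(y)$ and interchange the integrals as before. This gives
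$$
\log\frac{\varphi(a)}2+n\log C\le\log\frac t2+\log M\bigl(\varphi(wp)\bigr)-\log S,
$$
which is (10). ∎

*Proof of Theorem 2.* Let
$$
w^*(x)=\lim_{r\downarrow0}\ \sup\{w(u):u\in E,\ |u-x|<r\}
$$
be the upper semicontinuous envelope of $w$. Then $w^*\ge w$, and $\|w^*Q\|=\|wQ\|$ for every polynomial $Q$ by continuity of $Q$. Replacing $w$ by $w^*$ leaves $W_n$ unchanged and does not decrease $S$. So we may assume that $w$ is upper semicontinuous and that $S>0$.

Fix $k$, take $p=p_k$ from (9), and let $n\to\infty$. We claim that $a=t_n\ell(p_k)\to0$. If $x_*=\infty$, then $a=0$ for $n>\deg p_k$. If $x_*$ is finite, then $t_n\to0$, as one sees from the trial polynomials
$$
\bigl(1-\varepsilon(x-x_*)^2\bigr)^{\lfloor n/2\rfloor},\qquad \varepsilon=\|x-x_*\|^{-2}.
$$
Thus $\varphi(a)\to2$, and (10) gives
$$
\liminf_{n\to\infty}W_n\ge\frac{2S}{M(\varphi(wp_k))}.
$$
As $k\to\infty$, we have $wp_k\to1$ wherever $w>0$, hence $\omega$-almost everywhere. Since $1\le\varphi\le2$ and $\varphi(1)=1$, bounded convergence gives $M(\varphi(wp_k))\to1$. ∎

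If $E$ is an interval, then $PW=0$. Theorems 1 and 2 then give
$$
\lim_{n\to\infty}W_n=2S
$$
for every upper semicontinuous weight, with no condition on its zeros. This extends Bernstein's asymptotic formula, whose earlier versions are described in [1]. It also shows that the constant $2$ is sharp in both theorems.

## 5. Complements

### Reciprocal polynomial weights

The fixed-degree bounds [6, Theorems 2.7 and 2.8] follow from (5) and (10).

**Corollary 6.** *Let $w=1/|P|$, where $P$ is a real polynomial of degree $m$ with no zeros on $E$, and let $n>m$. Put $\delta=0$ if $x_*=\infty$, and $\delta=e^{-(n-m)g(x_*,\infty)}$ otherwise. Then*
$$
W_n\ge\frac{2S}{1+\delta^2}.
$$
*If $E$ is a regular Parreau–Widom set, then also $W_n\le2Se^{PW}$. This last inequality is strict when $x_*$ is finite and $P(x_*)\ne0$.*

*Proof.* Take $p=P$ and put $V=W_n/S$. Since $|wP|=1$ and $M(P)=1/S$, inequalities (10) and (5) read
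$$
V\ge\varphi(a),\qquad V\le\varphi(a)e^{PW}. \tag{12}
$$
The second gives the upper bound, which is strict when $a\neq0$.

For the lower bound we first check that $|a|\le V\delta$. If $x_*=\infty$, then $a=0$. Otherwise, (7) in degree $m$ gives
$$
|a|=W_n\kappa^n|P(x_*)|\le W_n\kappa^{n-m}M(P)=V\delta .
$$
The first inequality in (12) now gives $(V-1)^2\ge1-a^2\ge1-V^2\delta^2$. Hence $V(1+\delta^2)\ge2$. ∎

Theorem 2.8 of [6] is stated with strict inequality for all $x_*$, but the restriction above cannot be dropped. If $E$ is an interval, and either $x_*=\infty$ or $P(x_*)=0$, then (12) gives $W_n=2S$.

### Irregular sets

Let $E$ be any real compact set of positive capacity, take $x_*=\infty$, and suppose that $H=\sum_{\text{gaps }I}\sup_IG$ is finite. By Frostman's theorem, $N=\{x\in E:G(x)>0\}$ is polar, so it has zero length.

If $p$ has no zeros on $E$, then $T-ytp$ vanishes at a point of $N$ only when $y$ lies in the image of $N$ under $T/(tp)$. This function is smooth near $E$, so the image has zero length. Hence (6) holds for almost every $y$, with $H$ in place of $PW$, which is enough for the averaging.

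The polynomials $p_k$ are positive on $E$, so Step 4 gives $\limsup W_n\le2Se^H$ for every upper semicontinuous weight. This recovers [2, Proposition 2.1].

### Relation to the earlier proof

The principle that each gap contributes at most its Green height comes from [4]. When $w=1/|p|$, the solutions of $T/p=yt$ for $-1\le y\le1$ make up the set $E_n$ of [6]. The arcsine average corresponds to the familiar description of the equilibrium measure of a polynomial preimage of an interval. Lemma 3 is a variant of the classical perturbation arguments of Chebyshev and Fejér.

The simplification comes from applying (2) to each polynomial $T-ytp$ before averaging. All the potential theory then takes place on $E$, and the set $E_n$ never has to be studied. The polynomial $p$ also need not equal $\pm1/w$, and this freedom is what yields Theorem 2.
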